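\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\D{\mathbb{D}}
\def\B{\mathbf{B}}
\def\OO{\mathcal{O}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\inv{^{-1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\id}{id}

\title[KLR algebras with and without folding]{KLR algebras in nonsymmetric types,\\ with and without folding}
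\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary KLR algebra, we prove that the product of two simple modules has simple head and simple socle, provided all powers of one factor are simple. No symmetry or affinisation is assumed. We also determine how large the coefficient ring of a folded KLR algebra can be, and thereby answer McNamara's integrality question in the negative.
\end{abstract}

\maketitle

\section{Introduction}

A quantised enveloping algebra of nonsymmetric type can be categorified in two ways. One can use the KLR algebras \cite{kl1,kl2,rouquier} of its Cartan datum, or one can fold the KLR algebras of a symmetric Cartan datum by a diagram automorphism, as McNamara does in \cite{folding}. Each choice has a cost. The first loses the theory of $R$-matrices, and the second introduces roots of unity into the coefficients. This paper studies both.

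The central theorem on $R$-matrices is due to Kang, Kashiwara, Kim and Oh \cite{kkko} and was motivated by a conjecture of Leclerc \cite{leclerc}. It says that if $M$ and $N$ are simple modules over a symmetric KLR algebra and $M\circ M$ is simple, then $M\circ N$ has simple head and simple socle. The proof deforms $M$ by a spectral parameter. For other KLR algebras there is no general construction of such a deformation, which is called an affinisation. Kashiwara and Park \cite{kp} extended the theorem by assuming that one exists, and this assumption is carried through later work such as \cite{kkop}.

Our first main result, Theorem \ref{heads}, proves the simplicity of heads and socles for every KLR algebra over every field, whenever all powers of $M$ are simple. The modules treated in \cite{kkko,kp} have this property. By Theorem \ref{criterion} it is equivalent to the uniqueness of $R$-matrices for $M$. The proof uses no deformation. Two independent homomorphisms $M\circ N\to N\circ M$ would produce $2^m$ independent homomorphisms $M^{\circ m}\circ N\to N\circ M^{\circ m}$, and there is only room for polynomially many. Growth estimates are used in a similar spirit, for a different problem, by Etingof and Penneys \cite{ep}.

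Our second main result concerns folding. The folded categorification theorems of \cite{folding} hold over a subring $A$ of $\Z[\zeta]$, where $\zeta$ is a root of unity whose order $n$ is that of the automorphism. Question 11.2 of \cite{folding} asks whether $A=\Z$. This holds for algebras of geometric type in characteristic zero by the work of Lusztig \cite{lusztigbook}, and \cite{cluster} records that no counterexample was known. Theorem \ref{coefficients} gives a sharp upper bound for $A$. It shows that the answer is no for every $n\geq 3$, and that in characteristic $p$ the answer can be no in geometric type. The ring $A$ need not even be real, which corrects \cite[Lemma 11.3]{folding}. The question is also the subject of \cite{msz}. We do not use that paper, and any affirmative answer needs hypotheses which exclude our examples. In the last section we show that every Cartan datum has an unfolding for which $A=\Z$.

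We do not prove that every real module has an affinisation. For a general KLR algebra we also leave open whether the simplicity of $M\circ M$ forces that of all powers of $M$, and whether the head in Theorem \ref{heads} occurs only once as a composition factor.

\section{KLR Algebras}

Our notation is that of \cite{folding}. Let $(I,\cdot)$ be a Cartan datum with $I$ finite, and let $k$ be a field. Fix polynomials $Q_{ij}(u,v)\in k[u,v]$ with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$. For $i\neq j$ we require $Q_{ij}$ to be homogeneous of degree $-2\,i\cdot j$ when $u$ and $v$ have degrees $i\cdot i$ and $j\cdot j$, and we require $Q_{ij}(u,0)\neq 0$. The polynomials are of \emph{geometric type} if $i\cdot i=2$ for all $i$ and $Q_{ij}=\pm(u-v)^{-i\cdot j}$ for all $i\ne j$.

For $\nu=\sum\nu_i i\in\N I$, write $|\nu|=\sum\nu_i$, and let $\Seq(\nu)$ be the set of words in which each letter $i$ occurs $\nu_i$ times.

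\begin{definition}
The KLR algebra $R(\nu)$ is generated by orthogonal idempotents $e_\ii$ for $\ii\in\Seq(\nu)$, with sum $1$, and by elements $y_1,\ldots,y_{|\nu|}$ and $\tau_1,\ldots,\tau_{|\nu|-1}$. The $y_l$ commute with each other and with the $e_\ii$. The remaining relations are
\begin{gather*}
\tau_l e_\ii=e_{s_l\ii}\tau_l,\qquad \tau_l\tau_r=\tau_r\tau_l\quad\text{if }|l-r|>1,\qquad
\tau_l^2e_\ii=Q_{\ii_l\ii_{l+1}}(y_l,y_{l+1})e_\ii,\\
(\tau_ly_r-y_{s_l(r)}\tau_l)e_\ii=\delta_{\ii_l,\ii_{l+1}}(\delta_{r,l+1}-\delta_{r,l})e_\ii,\\
(\tau_{l+1}\tau_l\tau_{l+1}-\tau_l\tau_{l+1}\tau_l)e_\ii=\delta_{\ii_l,\ii_{l+2}}
\frac{Q_{\ii_l\ii_{l+1}}(y_l,y_{l+1})-Q_{\ii_l\ii_{l+1}}(y_{l+2},y_{l+1})}{y_l-y_{l+2}}e_\ii .
\end{gather*}
It is graded by $\deg e_\ii=0$, $\deg y_le_\ii=\ii_l\cdot\ii_l$ and $\deg\tau_le_\ii=-\ii_l\cdot\ii_{l+1}$.
\end{definition}

All modules are graded, and they are finite dimensional unless they are said to be projective. The \emph{height} of an $R(\nu)$-module is $|\nu|$. We write $\Hom$ for the space of all module homomorphisms, regardless of degree. The induction product of an $R(\lambda)$-module $X$ and an $R(\mu)$-module $Y$ is denoted $X\circ Y$. The symbol $\circ$ always refers to this product, and composition of maps is written as juxtaposition. The linear dual $\D X$ is a module by means of the antiautomorphism fixing the generators.

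We need three standard facts, which hold for all Cartan data, fields and polynomials $Q_{ij}$.

\begin{enumerate}
\item[(F1)] Let $X$ and $Y$ have heights $d$ and $e$. A $(d,e)$-shuffle is a permutation of $d+e$ letters which is increasing on the first $d$ and on the last $e$. Define $\tau_w$ for each shuffle $w$ by any choice of reduced expression. Then $X\circ Y=\bigoplus_w\tau_w(X\otimes Y)$, and each summand is a copy of $X\otimes Y$. In particular $\circ$ is exact and $\dim X\circ Y=\binom{d+e}{e}\dim X\dim Y$. See \cite[Proposition 2.16]{kl1}.
\item[(F2)] Up to grading shift, $R(\nu)$ has finitely many simple modules. They are absolutely simple, also as ungraded modules, and each is isomorphic to a shift of its dual. See \cite[\S\S 2.5, 3.2]{kl1} and \cite{kl2}.
\item[(F3)] The module $\D(X\circ Y)$ is isomorphic to a shift of $\D Y\circ\D X$. See \cite[Theorem 2.2]{lv}.
\end{enumerate}

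\begin{definition}
A simple module $M$ is strongly real if $M^{\circ m}$ is simple for every $m\geq1$.
\end{definition}

\section{The Folded Grothendieck Group}\label{folded}

Whenever we discuss folding, we make the following assumptions. We are given an automorphism $a$ of $(I,\cdot)$ of order $n$ such that distinct elements of an orbit are orthogonal, and $J$ is the set of orbits. The field $k$ is algebraically closed and its characteristic does not divide $n$. We have $Q_{a(i)a(j)}=Q_{ij}$, and we normalise $Q_{ij}=1$ when $i\cdot j=0$. Finally $\zeta\in\mathbb{C}$ and $\xi\in k$ are fixed primitive $n$-th roots of unity.

Suppose that $V$ is a finite dimensional graded vector space with an automorphism whose order divides $n$. Let $V_{d,r}$ be the $\xi^r$-eigenspace in degree $d$, and put
\[
\chi(V)=\sum_{d\in\Z}\sum_{r\in\Z/n}\dim (V_{d,r})\,\zeta^rq^d\in\Z[\zeta][q,q\inv].
\]
A bar denotes the involution of $\Z[\zeta][q,q\inv]$ which inverts both $\zeta$ and $q$.

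If $a\nu=\nu$ then $a$ acts on $R(\nu)$, by permuting the $e_\ii$ and fixing the other generators. An \emph{equivariant module} is a module $M$ with a degree zero linear map $\sigma\colon M\to M$ such that $\sigma^n=1$ and $\sigma(xv)=a(x)\sigma(v)$. Let $K$ be the Grothendieck ring of finitely generated projective equivariant modules, as defined in \cite[\S\S 3, 4]{folding}. In this ring $q$ shifts the grading, $\zeta$ replaces $\sigma$ by $\xi\sigma$, and the traceless objects are zero.

We recall what we need about $K$ from \cite[Theorem 3.6, \S 7, \S 11]{folding}. It is a free $\Z[\zeta][q,q\inv]$-module with a basis $\B$. Each simple module which admits an equivariant structure has a preferred grading shift and equivariant structure $(L,\sigma)$. The elements of $\B$ are the classes $b_L$ of the projective covers of these. Every indecomposable projective object is either traceless or the projective cover of some $(q^dL,\xi^r\sigma)$.

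For $j\in J$, identified with $\sum_{i\in j}i$, there is an element $\theta_j\in\B$. It is the class of the projective module
\[
P(j)=R(j)\Big/\sum_l R(j)(\tau_l-1),
\]
with $\sigma$ induced by $a$. The divided powers $\theta_j^{(c)}$, which are the quotients of the $\theta_j^c$ by quantum factorials, lie in $K$. We call a product of these a \emph{monomial}. By \cite[Theorem 7.3 and Lemma 11.4]{folding}, there are a total order on $\B$ and a monomial $m_b$ for each $b\in\B$ such that
\begin{equation}\label{triangular}
m_b\in b+\sum_{b'>b}\Z[\zeta][q,q\inv]\,b'.
\end{equation}
None of these results depends on \cite[Lemma 11.3]{folding}.

\begin{definition}
The coefficient ring $A$ is the smallest subring of $\Z[\zeta]$ such that $A[q,q\inv]$ contains the structure constants of $K$ in the basis $\B$.
\end{definition}

Let $\jj=(j_1,\ldots,j_m)$ be a word in $J$. A word in $I$ \emph{refines} $\jj$ if it consists of $m$ consecutive blocks, the $r$-th of which is an ordering of the orbit $j_r$. For an equivariant module $L$, let $L_\jj$ be the space of vectors in $\bigoplus_{\ii\text{ refines }\jj}e_\ii L$ which are fixed by $\tau_l$ whenever $l$ and $l+1$ lie in the same block. It is stable under $\sigma$.

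\begin{lemma}\label{character}
The coefficient of $b_L$ in $\theta_{j_1}\cdots\theta_{j_m}$ is $\overline{\chi(L_\jj)}$.
\end{lemma}

\begin{proof}
Put $P=P(j_1)\circ\cdots\circ P(j_m)$. By adjunction $\Hom(P,L)=L_\jj$. The multiplicity in $P$ of the projective cover of $(q^dL,\xi^r\sigma)$ is the dimension of the space of equivariant degree zero maps from $P$ to $(q^dL,\xi^r\sigma)$. This space is $(L_\jj)_{-d,-r}$.
\end{proof}

\begin{corollary}\label{detect}
Let $L$ be a simple module with any grading and any equivariant structure. Suppose that the lowest term of $\chi(L_\jj)$ has coefficient $1$. Then the complex conjugate of every coefficient of $\chi(L_\jj)$ lies in $A$.
\end{corollary}

\begin{proof}
A product of the $\theta_j$ lies in the $A[q,q\inv]$-span of $\B$. Passing to the preferred structure on $L$ multiplies $\chi(L_\jj)$ by some $\zeta^rq^d$. So Lemma \ref{character} gives $\zeta^{-r}\overline{\chi(L_\jj)}\in A[q,q\inv]$. One coefficient of this polynomial is $\zeta^{-r}$, and a root of unity which lies in $A$ is a unit of $A$.
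\end{proof}

\section{The Statement of the Main Theorems}

The first two theorems hold for any KLR algebra over any field. In them, and in Section \ref{counting} where they are proved, we do not distinguish a module from its grading shifts. We write $\ell(X)$ for the length of $X$.

\begin{theorem}\label{criterion}
The following are equivalent for a simple module $M$.
\begin{enumerate}
\item $M$ is strongly real.
\item $\dim\Hom(M\circ N,N\circ M)=1$ for every simple module $N$.
\item $\liminf_{m\to\infty}\ell(M^{\circ m})^{1/m}<\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{heads}
Let $M$ be strongly real and let $N$ and $N'$ be simple.
\begin{enumerate}
\item Each of $M\circ N$ and $N\circ M$ has simple head and simple socle.
\item Up to a scalar there is a unique nonzero homomorphism $M\circ N\to N\circ M$. Its image is the head of $M\circ N$ and the socle of $N\circ M$.
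\item If $N\not\cong N'$ then $\Hom(M\circ N,N'\circ M)=0$ and $\hd(M\circ N)\not\cong\hd(M\circ N')$.
\item The module $M\circ N$ is simple if and only if $M\circ N\cong N\circ M$.
\end{enumerate}
The same statements hold with the order of every product reversed.
\end{theorem}

We now turn to folding. For a subgroup $\Gamma$ of $(\Z/n)^\times$, let $\OO_\Gamma$ be the $\Z$-span of the sums $\sum_{r\in O}\zeta^r$, where $O$ runs over the $\Gamma$-orbits in $\Z/n$. This is the image of the ring of invariants $\Z[\Z/n]^\Gamma$, so it is a subring of $\Z[\zeta]$. It is stable under complex conjugation. Its $\Q$-span contains the image of the trace map from $\Q(\zeta)$ to $\Q(\zeta)^\Gamma$, and so equals $\Q(\zeta)^\Gamma$. Hence $\OO_\Gamma=\Z$ if and only if $\Gamma=(\Z/n)^\times$.

\begin{theorem}\label{coefficients}
Fix $n$ and $k$ as in Section \ref{folded}. Let $k_0$ be a subfield of $k$, and let $\Gamma\subset(\Z/n)^\times$ be the Galois group of $k_0(\xi)/k_0$.
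\begin{enumerate}
\item If the $Q_{ij}$ have coefficients in $k_0$, then $A\subset\OO_\Gamma$.
\item There are a symmetric Cartan datum, an automorphism of order $n$ and polynomials $Q_{ij}$ over $k_0$ for which $A=\OO_\Gamma$.
\item If $k_0=\F_p$, then the polynomials in (2) can be chosen of geometric type.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{proof}. Taking $k_0=k$ and $k_0=\F_p$ gives the following.

\begin{corollary}
For all $n$ and $k$, the ring $A=\Z[\zeta]$ occurs. In characteristic $p$, one has $A=\Z$ for all folded KLR algebras of geometric type with an automorphism of order $n$ if and only if $p$ generates $(\Z/n)^\times$.
\end{corollary}

\section{Counting Homomorphisms}\label{counting}

The first lemma is a linear form of \cite[Lemma 3.1]{kkko}, and its proof rests on the same idea.

\begin{lemma}\label{compose}
Let $U$, $V$, $X$ and $Y$ be modules. The map
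\[
\bigoplus_N\Hom(X\circ N,V)\otimes\Hom(U,N\circ Y)\longrightarrow\Hom(X\circ U,V\circ Y)
\]
sending $f\otimes g$ to $(f\circ\id_Y)(\id_X\circ g)$ is injective. Here $N$ runs over the simple modules.
\end{lemma}

\begin{proof}
Write an element of the kernel as $\sum_i f_i\otimes g_i$, with $g_i\colon U\to N_i\circ Y$, in such a way that the $g_i$ belonging to any one simple module are linearly independent. Put $P=\bigoplus_iN_i$, and assemble the maps into $g\colon U\to P\circ Y$ and $f\colon X\circ P\to V$. Then $(f\circ\id_Y)(\id_X\circ g)=0$, and we must show that $f=0$.

The set $P'=\{p\in P\mid f(x\otimes p)=0\text{ for all }x\in X\}$ is a submodule of $P$. Choose a basis $\{v_l\}$ of $Y$. Given $u\in U$, use (F1) to write
\[
g(u)=\sum_{w,l}\tau_w(p_{w,l}\otimes v_l)
\]
with $p_{w,l}\in P$. Let $1\times w$ be the permutation which fixes the strands of $X$ and acts by $w$ on the rest. For every $x\in X$, the image of $x\otimes u$ in $V\circ Y$ is
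\[
0=\sum_{w,l}\tau_{1\times w}\bigl(f(x\otimes p_{w,l})\otimes v_l\bigr).
\]
The $1\times w$ are distinct shuffles for the pair $(V,Y)$. By (F1) every $f(x\otimes p_{w,l})$ is zero. Thus $g$ takes values in $P'\circ Y$.

Suppose that $P'\neq P$. Then there is a nonzero map $\pi$ from $P$ to a simple module $N$ which kills $P'$. By (F2) it is given by scalars $c_i$, not all zero, on the summands $N_i=N$. We obtain $\sum c_ig_i=(\pi\circ\id_Y)g=0$, contrary to linear independence. So $P'=P$. As $X\otimes P$ generates $X\circ P$, we have $f=0$.
\end{proof}

\begin{lemma}\label{bound}
Let $L$ and $L'$ be simple of height $d$, and let $N$ be simple of height $e$. Then
\[
\dim\Hom(L\circ N,N\circ L')\leq\binom{d+e}{e}.
\]
\end{lemma}

\begin{proof}
By (F2) and (F3), duality identifies this space with $\Hom(L'\circ N,N\circ L)$. So we may assume that $\dim L'\leq\dim L$. By adjunction the space is $\Hom(L\otimes N,\Res(N\circ L'))$. Since $L\otimes N$ is absolutely simple, its dimension is at most
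\[
\frac{\dim(N\circ L')}{\dim L\dim N}=\binom{d+e}{e}\frac{\dim L'}{\dim L}.\qedhere
\]
\end{proof}

For a module $X$ and simple modules $N$ and $N'$, put
\[
H_X(N,N')=\dim\Hom(X\circ N,N'\circ X).
\]
Lemma \ref{compose}, with $U=Y\circ N$ and $V=N'\circ X$, gives
\begin{equation}\label{supermult}
H_{X\circ Y}(N,N')\geq\sum_{N''}H_Y(N,N'')H_X(N'',N').
\end{equation}

\begin{lemma}\label{symmetric}
Let $M$, $N$ and $N'$ be simple.
\begin{enumerate}
\item $H_M(N,N')=H_M(N',N)$.
\item $\soc(N'\circ M)\cong\hd(M\circ N')$.
\item $H_M(N,N')\geq\dim\Hom(\hd(M\circ N),\hd(M\circ N'))$.
\item There is a homomorphism $M\circ N\to N\circ M$ with simple image.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and (F3), duality reverses a product of two simple modules and fixes every semisimple module. This gives (1) and (2). For (3) and (4), consider the homomorphisms of the form
\[
M\circ N\twoheadrightarrow\hd(M\circ N)\to\soc(N'\circ M)\hookrightarrow N'\circ M.\qedhere
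\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Clearly (1) implies (3).

Assume (3). Let $d$ and $e$ be the heights of $M$ and $N$. A composition series of $M^{\circ m}$ induces filtrations of $M^{\circ m}\circ N$ and of $N\circ M^{\circ m}$. Apply Lemma \ref{bound} to each pair of subquotients. Together with (\ref{supermult}), this gives
\[
H_M(N,N)^m\leq H_{M^{\circ m}}(N,N)\leq\ell(M^{\circ m})^2\binom{md+e}{e}.
\]
The binomial coefficient is a polynomial in $m$. Taking $m$-th roots gives $H_M(N,N)<2$. By Lemma \ref{symmetric}(4) we have $H_M(N,N)\geq 1$, so (2) holds.

Assume (2), and suppose inductively that $N=M^{\circ m}$ is simple. The identity of $M^{\circ(m+1)}$ spans $\Hom(M\circ N,N\circ M)$. By Lemma \ref{symmetric}(4) it has simple image. So $M^{\circ(m+1)}$ is simple, which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{heads}]
By Theorem \ref{criterion} we have $H_M(N,N)=1$. Lemma \ref{symmetric} then shows that $\hd(M\circ N)\cong\soc(N\circ M)$ is simple, and that (2) holds.

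The module $M\circ M$ is also strongly real. If $N\not\cong N'$, then (\ref{supermult}) and Lemma \ref{symmetric}(1) give
\[
1=H_{M\circ M}(N,N)\geq H_M(N,N)^2+H_M(N,N')^2.
\]
Hence $H_M(N,N')=0$, and the two heads are distinct by Lemma \ref{symmetric}(3). This proves (3).

If $M\circ N\cong N\circ M$, then an isomorphism has simple image by (2). Conversely, if $M\circ N$ is simple, then it is isomorphic to its dual $N\circ M$. This proves (4).

The algebra $R(\nu)$ has an automorphism which reverses words, sends $y_l$ to $y_{|\nu|+1-l}$ and sends $\tau_l$ to $-\tau_{|\nu|-l}$. Twisting by these automorphisms reverses induction products, and so preserves strongly real modules. This gives the reversed statements. Among them is the simplicity of $\hd(N\circ M)\cong\soc(M\circ N)$, which completes (1).
\end{proof}

\begin{corollary}
Let $M_1,\ldots,M_r$ be simple modules with $M_i\circ M_j\cong M_j\circ M_i$ for all $i$ and $j$. If $M_1,\ldots,M_{r-1}$ are strongly real, then $M_1\circ\cdots\circ M_r$ is simple.
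\end{corollary}

\begin{proof}
By induction $N=M_2\circ\cdots\circ M_r$ is simple. We have $M_1\circ N\cong N\circ M_1$, so Theorem \ref{heads}(4) applies.
\end{proof}

\section{Some Simple Modules}\label{simples}

From now on the assumptions of Section \ref{folded} are in force. We construct simple equivariant modules whose characters can be written down. In geometric type their weight spaces are the images of the intersection forms at the zero representation of a quiver. That simple characters depend on the characteristic and on the $Q_{ij}$ was shown by Williamson \cite{williamson} and Kashiwara \cite{kashiwara}.

Fix $\nu$ with $a\nu=\nu$, and fix a total order on $J$. For $i,i'\in I$, write $i<i'$ if the orbit of $i$ precedes the orbit of $i'$. Introduce variables $x_{i,r}$ of degree $i\cdot i$, for $i\in I$ and $1\leq r\leq\nu_i$. Let $C$ be the tensor product over $i$ of the coinvariant algebras
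\[
k[x_{i,1},\ldots,x_{i,\nu_i}]/(\text{symmetric polynomials of positive degree}).
\]
Given $\ii\in\Seq(\nu)$, put $x_\ii(l)=x_{i,r}$ if position $l$ holds the $r$-th occurrence of the letter $i$. Define
\[
E_\ii=\prod_{l<l',\ \ii_l>\ii_{l'}}Q_{\ii_l\ii_{l'}}(x_\ii(l),x_\ii(l'))\in C.
\]

We define two modules $V^+$ and $V^-$, each with underlying space $\bigoplus_{\ii\in\Seq(\nu)}C1_\ii$. The idempotent $e_\ii$ is the projection onto $C1_\ii$, and $y_l$ acts there by $x_\ii(l)$. Put $x=x_\ii(l)$ and $x'=x_\ii(l+1)$. On $V^+$ we set
\[
\tau_l(f1_\ii)=\begin{cases}
\dfrac{f|_{x\leftrightarrow x'}-f}{x-x'}\,1_\ii&\text{if }\ii_l=\ii_{l+1},\\[1.5ex]
Q_{\ii_l\ii_{l+1}}(x,x')f\,1_{s_l\ii}&\text{if }\ii_l<\ii_{l+1},\\
f\,1_{s_l\ii}&\text{otherwise.}
\end{cases}
\]
On $V^-$ we use the same formula with the inequality reversed. These are the usual polynomial representations \cite[Proposition 3.12]{rouquier}, reduced modulo symmetric polynomials. They are graded by placing $1_\ii\in V^\pm$ in degree $\mp\frac12\deg E_\ii$, the degree of $E_\ii$ being computed before reduction.

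If $\jj$ is a word in $J$, then all words refining $\jj$ give the same element $E_\ii$, which we call $E_\jj$. The automorphism $a$ acts on $C$ by $a(x_{i,r})=x_{a(i),r}$, and it fixes $E_\jj$.

\begin{proposition}\label{image}
The space $L=\bigoplus_\ii E_\ii C1_\ii$ is a simple submodule of $V^+$. It has an equivariant structure such that $L_\jj$ is equivariantly isomorphic to a grading shift of $C/\Ann(E_\jj)$ for every $\jj$.
\end{proposition}

\begin{proof}
If $\ii_l<\ii_{l+1}$, then $E_{s_l\ii}=Q_{\ii_l\ii_{l+1}}(x,x')E_\ii$. If $\ii_l$ and $\ii_{l+1}$ are distinct elements of one orbit, then $E_{s_l\ii}=E_\ii$. If $\ii_l=\ii_{l+1}$, then $E_\ii$ is symmetric in $x$ and $x'$. It follows that $f1_\ii\mapsto E_\ii f1_\ii$ is a homomorphism from $V^-$ to $V^+$. Its image is $L$.

Refine $<$ to a total order on $I$, and let $\mathbf{w}\in\Seq(\nu)$ be the weakly increasing word. Then $E_{\mathbf{w}}=1$. Every word is reached from $\mathbf{w}$ by repeatedly exchanging two adjacent letters which are in increasing order. On $V^-$ these exchanges act with factor $1$. So $V^-$ is generated by $C1_{\mathbf{w}}$, and hence so is $L$.

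On $V^+$ the reverse exchanges act with factor $1$. So every nonzero submodule of $L$ meets $C1_{\mathbf{w}}$. The space $C1_{\mathbf{w}}$ is the simple module for the tensor product of the nil Hecke algebras $R(\nu_ii)$, by \cite[\S 2.2]{kl1}. The submodule therefore contains $C1_{\mathbf{w}}$ and equals $L$.

The formula $\sigma(f1_\ii)=a(f)1_{a(\ii)}$ defines an equivariant structure on $V^+$ which preserves $L$. An element $\tau_l$ within a block of $\jj$ sends $f1_\ii$ to $f1_{s_l\ii}$. Thus $L_\jj$ consists of the vectors $f\sum_{\ii\text{ refines }\jj}1_\ii$ with $f\in E_\jj C$, and the last claim follows.
\end{proof}

\section{A Family of Examples}\label{examples}

We now arrange for the linear part of $\Ann(E_\jj)$ to contain the kernel of a prescribed circulant matrix.

Let $f(x)=\sum_{r=0}^{n-1}c_rx^r\in k[x]$ be nonzero of degree at most $n-2$. We read the indices of the $c_r$ modulo $n$. Choose an integer $m\geq2$ and homogeneous polynomials $F_r(u,v)$ of degree $d_r$, subject to the following conditions. If $c_r=0$ then $F_r=1$. If $c_r\neq0$ then $d_r\geq m$, $F_r(u,0)\neq0$ and
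\begin{equation}\label{congruence}
F_r(u,v)\equiv v^{d_r}+c_ru^mv^{d_r-m}\pmod{u^{m+1}}.
\end{equation}
We will use two such choices.
\begin{enumerate}
\item[(a)] Take $m=2$, and $F_r=v^2+c_ru^2$ when $c_r\neq0$.
\item[(b)] If $k$ has characteristic $p$ and $f\in\F_p[x]$, take $m=p$ and $F_r=(v-u)^{pe_r}=(v^p-u^p)^{e_r}$, where $0\leq e_r<p$ and $e_r=-c_r$ in $\F_p$.
\end{enumerate}

Let $I$ consist of two vertices $\mathsf{g}$ and $\mathsf{h}$, fixed by $a$, and of vertices $\mathsf{z}_s$ and $\mathsf{w}_s$ for $s\in\Z/n$, on which $a$ acts by $s\mapsto s+1$. Put
\[
Q_{\mathsf{h}\,\mathsf{z}_s}=(v-u)^{m-1},\qquad Q_{\mathsf{z}_s\mathsf{w}_t}=F_{t-s}(u,v),\qquad Q_{\mathsf{w}_t\,\mathsf{g}}=(v-u)^{m-1}.
\]
These determine the polynomials for the reversed pairs, and we put $Q_{ij}=1$ for all other $i\neq j$. The Cartan datum is the symmetric one for which $-i\cdot j$ is the ordinary degree of $Q_{ij}$. In case (b) the polynomials are of geometric type.

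\begin{proposition}\label{gadget}
There are a simple equivariant module $L$ and a word $\jj$ such that, up to a power of $q$,
\[
\chi(L_\jj)=1+\Bigl(n(m-1)-2-\sum_{r\in\Z/n,\ f(\xi^r)=0}\zeta^{-r}\Bigr)q^2+(\text{higher powers of }q).
\]
\end{proposition}

\begin{proof}
Put $d=\sum_rd_r$, and define $\nu$ by
\[
\nu_{\mathsf{h}}=m,\qquad\nu_{\mathsf{z}_s}=m+1,\qquad\nu_{\mathsf{w}_t}=d+1,\qquad\nu_{\mathsf{g}}=(n-1)(m-1)+1.
\]
Call the four orbits $H$, $Z$, $W$ and $G$, and order them by $H<W<Z<G$. Let $L$ be the module of Proposition \ref{image}, and let $\jj$ be the word
\[
\jj=H^{m-1}\,W^{d}\;Z\,G\,H\,W\;Z^{m}\,G^{(n-1)(m-1)},
\]
where an exponent denotes repetition.

Only the middle four letters contribute factors other than $1$ to $E_\jj$. Denote their variables by $z_s$, $g$, $h$ and $w_t$. Then
\[
E_\jj=\prod_s(z_s-h)^{m-1}\cdot\prod_{s,t}F_{t-s}(z_s,w_t)\cdot\prod_t(g-w_t)^{m-1}.
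\]
A coinvariant algebra in $N$ variables is a graded free module over $k[x]/(x^N)$, where $x$ is any one of the variables. So $C$ is graded free over its subalgebra
\[
D=k[h,z_s,w_t,g]\big/\bigl(h^m,\ z_s^{m+1},\ w_t^{d+1},\ g^{(n-1)(m-1)+1}\bigr),
\]
which contains $E_\jj$.

We compute $E_\jj$ in $D$. By (\ref{congruence}), the middle factor is
\begin{equation}\label{middle}
\prod_tw_t^d\cdot\prod_s\Bigl(1+z_s^m\sum_tc_{t-s}w_t^{-m}\Bigr),
\end{equation}
which is a polynomial once it is expanded. The term of (\ref{middle}) without any $z_s$ contributes nothing, because
\[
\prod_tw_t^d(g-w_t)^{m-1}=g^{n(m-1)}\prod_tw_t^d=0.
\]
Next, $z_s^m(z_s-h)^{m-1}=z_s^m(-h)^{m-1}$. As $h^{2m-2}=0$, the terms of (\ref{middle}) which involve two different $z_s$ also contribute nothing. For the remaining terms we use the identities
\begin{align*}
z_s^m\prod_{s'}(z_{s'}-h)^{m-1}&=(-h)^{m-1}z_s^m\prod_{s'\neq s}z_{s'}^{m-1},\\
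\prod_{t'\neq t}w_{t'}^d\cdot\prod_{t'}(g-w_{t'})^{m-1}&=g^{(n-1)(m-1)}(-w_t)^{m-1}\prod_{t'\neq t}w_{t'}^d.
\end{align*}
The signs cancel, and we obtain
\[
E_\jj=\sum_{s,t}c_{t-s}\,z_s\,\frac{\mu}{w_t},\qquad\text{where}\quad\mu=h^{m-1}g^{(n-1)(m-1)}\prod_sz_s^{m-1}\prod_tw_t^d.
\]
In particular $E_\jj\neq0$. By freeness, every linear form in $C$ which annihilates $E_\jj$ lies in $D$.

Both $g$ and $h$ annihilate $E_\jj$. The product of $E_\jj$ with $\sum_s\alpha_sz_s+\sum_t\beta_tw_t$ is
\[
\sum_t\sum_{\{s,s'\},\ s\neq s'}(\alpha_sc_{t-s'}+\alpha_{s'}c_{t-s})\,z_sz_{s'}\frac{\mu}{w_t}\ +\ \sum_s\Bigl(\sum_tc_{t-s}\beta_t\Bigr)z_s\mu .
\]
The monomials here are distinct and nonzero in $D$. Suppose that the product vanishes. Given $s$, choose $t$ with $c_{t-s}=0$, and then $s'$ with $c_{t-s'}\neq0$. This is possible by our assumptions on $f$. The coefficient of $z_sz_{s'}\mu/w_t$ shows that $\alpha_s=0$. The remaining condition is that $\sum_tc_{t-s}\beta_t=0$ for all $s$. Its solution space has a basis consisting of the vectors $\beta_t=\xi^{rt}$ with $f(\xi^r)=0$.

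The linear part of $\Ann(E_\jj)$ therefore has a basis consisting of $g$, $h$ and the forms $\sum_t\xi^{rt}w_t$ with $f(\xi^r)=0$. The automorphism $a$ acts on these by $1$, $1$ and $\xi^{-r}$. On the other hand, $a$ permutes the basis $\{x_{i,r}\mid r<\nu_i\}$ of the linear part of $C$, with $n(m-1)$ fixed points. The result now follows from Proposition \ref{image}.
\end{proof}

\begin{example}\label{three}
Let $n=3$ and $f=x-\xi$. Choice (a) gives a Cartan datum with eight vertices and a simple module of height $29$ with
\[
\chi(L_\jj)=1+(1-\zeta\inv)q^2+\cdots.
\]
By Corollary \ref{detect} we have $A=\Z[\zeta]$. In characteristic $7$, choice (b) gives the same ring $A$ in geometric type.
\end{example}

\begin{remark}
It is asserted in \cite[Lemma 11.3]{folding} that $A\subset\Z[\zeta+\zeta\inv]$, and Example \ref{three} contradicts this. The proof given there lets duality invert $\zeta$ and fix $q$. Duality inverts both. So that argument shows only that the coefficients of $q^d$ and $q^{-d}$ in a structure constant are complex conjugates.
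\end{remark}

\section{Proof of the Theorem on Coefficients}\label{proof}

Call $e\in(\Z/n)^\times$ a \emph{symmetry} if there are an automorphism $\phi$ of the field $k$, an automorphism $\pi$ of $(I,\cdot)$ preserving each orbit of $a$, and $r,s\in(\Z/n)^\times$ such that
\[
\phi(Q_{ij})=Q_{\pi(i)\pi(j)},\qquad\pi a=a^r\pi,\qquad\phi(\xi)=\xi^s,\qquad e=rs\inv .
\]

\begin{lemma}\label{galois}
Let $e$ be a symmetry, and let $(L,\sigma)$ be a simple module with its preferred grading and equivariant structure. Then $\dim(L_\jj)_{d,t}=\dim(L_\jj)_{d,et}$ for all $\jj$, $d$ and $t$.
\end{lemma}

\begin{proof}
There is a $\phi$-semilinear automorphism $\Phi$ of $R(\nu)$ which sends $e_\ii$ to $e_{\pi(\ii)}$ and fixes the $y_l$ and $\tau_l$. It satisfies $\Phi a=a^r\Phi$. Let $L'$ be the abelian group $L$, with $x\in R(\nu)$ acting as $\Phi(x)$. In particular a scalar $c$ acts as $\phi(c)$. Then $L'$ is simple and $\sigma^r$ is an equivariant structure on it.

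As $\pi$ preserves each orbit, $L'_\jj$ and $L_\jj$ are the same subgroup. If $\sigma v=\xi^tv$ in $L$, then $\sigma^rv=\phi(\xi^{et})v$. Hence
\begin{equation}\label{twist}
\dim(L'_\jj)_{d,et}=\dim(L_\jj)_{d,t}.
\end{equation}
It remains to show that $(L',\sigma^r)\cong(L,\sigma)$.

Put $b=b_L$, and let $b'\in\B$ be the element belonging to $L'$. Let $\gamma$ be the automorphism of $\Z[\zeta][q,q\inv]$ which sends $\zeta$ to $\zeta^e$ and fixes $q$. Write $[x:b]$ for the coefficient of $b$ in $x\in K$. By Lemma \ref{character} and (\ref{twist}), there is an element $u=\zeta^lq^{l'}$ such that
\[
[x:b']=u\,\gamma([x:b])
\]
for every product $x$ of the $\theta_j$. Here $u$ measures the difference between $(L',\sigma^r)$ and the preferred structure on $L'$. Since $\gamma$ fixes the quantum factorials, the identity holds for all monomials $x$. By (\ref{triangular}), the case $x=m_b$ gives $b'\geq b$, and the case $x=m_{b'}$ gives $b\geq b'$. So $b'=b$ and $u=1$, as required.
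\end{proof}

\begin{proposition}\label{upper}
If every element of a subgroup $\Gamma\subset(\Z/n)^\times$ is a symmetry, then $A\subset\OO_\Gamma$.
\end{proposition}

\begin{proof}
By Lemmas \ref{character} and \ref{galois}, every product of the $\theta_j$ lies in the $\OO_\Gamma[q,q\inv]$-span of $\B$. Quantum factorials are invertible in $\Z((q))$, so the same is true of every monomial. Inverting the unitriangular system (\ref{triangular}), which is finite in each weight, shows that $\B$ lies in the $\OO_\Gamma[q,q\inv]$-span of the monomials. The two spans are therefore equal, and the second is closed under multiplication.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coefficients}]
Every automorphism of $k_0(\xi)$ over $k_0$ extends to an automorphism $\phi$ of the algebraically closed field $k$. Taking $\pi$ to be the identity shows that every element of $\Gamma$ is a symmetry. So (1) follows from Proposition \ref{upper}.

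Let $O$ be a $\Gamma$-orbit in $\Z/n$ for which $\sum_{r\in O}\zeta^r$ is not an integer. Then $O$ is a proper subset of $\Z/n\setminus\{0\}$. So
\[
f_O(x)=\prod_{r\in O}(x-\xi^r)
\]
is a polynomial over $k_0$ of degree at most $n-2$. Apply the construction of Section \ref{examples} to $f_O$, using choice (b) if $k_0=\F_p$ and choice (a) otherwise.

Take the disjoint union of these Cartan data over all such $O$. Add $n$ isolated vertices permuted cyclically, so that the automorphism has order $n$ even if there is no such $O$. Proposition \ref{gadget} and Corollary \ref{detect} show that $A$ contains every sum $\sum_{r\in O}\zeta^r$. Thus $A\supset\OO_\Gamma$, and equality holds by (1). This proves (2) and (3).
\end{proof}

\section{Foldings with Integer Coefficients}

Taking $k_0=\Q$ in Theorem \ref{coefficients}(1) proves without geometry that $A=\Z$ for algebras of geometric type in characteristic zero. In other characteristics, symmetries of the diagram can take the place of the Galois group.

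\begin{lemma}\label{units}
Suppose that each orbit $j$ can be identified with $\Z/n_j$ in such a way that $a$ adds $1$, and that multiplication by every $r\in(\Z/n)^\times$ preserves the Cartan datum and the $Q_{ij}$. Then $A=\Z$.
\end{lemma}

\begin{proof}
Multiplication by $r$ is a permutation $\pi$ with $\pi a=a^r\pi$. Taking $\phi$ to be the identity shows that $r$ is a symmetry. Now apply Proposition \ref{upper}.
\end{proof}

\begin{theorem}
Let $(J,\cdot)$ be a Cartan datum, and let $n$ be the least common multiple of the numbers $n_j=j\cdot j/2$. Then $(J,\cdot)$ is obtained by folding a symmetric Cartan datum, with polynomials of geometric type, in such a way that $A=\Z$ in every characteristic not dividing $n$.
\end{theorem}

\begin{proof}
We use the unfolding of \cite[Proposition 14.1.2]{lusztigbook}. Let $I$ be the set of pairs $(j,s)$ with $j\in J$ and $s\in\Z/n_j$, and let $a(j,s)=(j,s+1)$. Give each vertex square length $2$. For $j\neq j'$ and $s\equiv t$ modulo $\gcd(n_j,n_{j'})$, put
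\[
(j,s)\cdot(j',t)=\frac{j\cdot j'}{\operatorname{lcm}(n_j,n_{j'})},
\]
and make all other pairs of distinct vertices orthogonal. This folds to $(J,\cdot)$. Order $J$, and put $Q_{ii'}=(u-v)^{-i\cdot i'}$ when the orbit of $i$ precedes that of $i'$. Multiplication by a unit preserves the congruences, so Lemma \ref{units} applies.
\end{proof}

\begin{theorem}
If the Dynkin diagram of $(I,\cdot)$ is a tree, where a multiple edge counts as one edge, then $A=\Z$ for all $a$, $k$ and $Q_{ij}$ as in Section \ref{folded}. In particular this holds whenever $(I,\cdot)$ is connected and of finite type.
\end{theorem}

\begin{proof}
An automorphism of a finite tree fixes a vertex or exchanges two adjacent vertices. The second case is excluded, as adjacent vertices lie in different orbits. Root the tree at a fixed vertex. The map sending a vertex to its parent is then $a$-equivariant. Working outwards from the root, we can identify each orbit $j$ with $\Z/n_j$ so that $a$ adds $1$ and the parent map is reduction modulo the size of the parent orbit. Multiplication by a unit commutes with these reductions. The edges between an orbit and its parent form a single $a$-orbit, so they all carry the same polynomial. Hence Lemma \ref{units} applies.
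\end{proof}

\begin{thebibliography}{KKOP}

\bibitem[EP]{ep}
Pavel Etingof and David Penneys.
\newblock Rigidity of non-negligible objects of moderate growth in semisimple braided categories.
\newblock arXiv:2412.17681.

\bibitem[Ka]{kashiwara}
Masaki Kashiwara.
\newblock Notes on parameters of quiver Hecke algebras.
\newblock {\em Proc. Japan Acad. Ser. A Math. Sci.}, 88(7):97--102, 2012.

\bibitem[KKKO]{kkko}
Seok-Jin Kang, Masaki Kashiwara, Myungho Kim, and Se-jin Oh.
\newblock Simplicity of heads and socles of tensor products.
\newblock {\em Compos. Math.}, 151(2):377--396, 2015.

\bibitem[KKOP]{kkop}
Masaki Kashiwara, Myungho Kim, Se-jin Oh, and Euiyong Park.
\newblock Laurent family of simple modules over quiver Hecke algebras.
\newblock {\em Compos. Math.}, 160, 2024.

\bibitem[KL1]{kl1}
Mikhail Khovanov and Aaron~D. Lauda.
\newblock A diagrammatic approach to categorification of quantum groups I.
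\newblock {\em Represent. Theory}, 13:309--347, 2009.

\bibitem[KL2]{kl2}
Mikhail Khovanov and Aaron~D. Lauda.
\newblock A diagrammatic approach to categorification of quantum groups II.
\newblock {\em Trans. Amer. Math. Soc.}, 363(5):2685--2700, 2011.

\bibitem[KP]{kp}
Masaki Kashiwara and Euiyong Park.
\newblock Affinizations and R-matrices for quiver Hecke algebras.
\newblock {\em J. Eur. Math. Soc.}, 20(5):1161--1193, 2018.

\bibitem[Le]{leclerc}
Bernard Leclerc.
\newblock Imaginary vectors in the dual canonical basis of $U_q(\mathfrak{n})$.
\newblock {\em Transform. Groups}, 8(1):95--104, 2003.

\bibitem[Lu]{lusztigbook}
George Lusztig.
\newblock {\em Introduction to quantum groups}, volume 110 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, Boston, 1993.

\bibitem[LV]{lv}
Aaron~D. Lauda and Monica Vazirani.
\newblock Crystals from categorified quantum groups.
\newblock {\em Adv. Math.}, 228(2):803--861, 2011.

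\bibitem[Mc1]{folding}
Peter~J. McNamara.
\newblock Folding KLR algebras.
\newblock arXiv:1603.05768.

\bibitem[Mc2]{cluster}
Peter~J. McNamara.
\newblock Cluster monomials are dual canonical.
\newblock arXiv:2112.04109.

\bibitem[MSZ]{msz}
Ying Ma, Toshiaki Shoji, and Zhiping Zhou.
\newblock Foldings of KLR algebras.
\newblock arXiv:2210.10279.

\bibitem[R]{rouquier}
Rapha\"el Rouquier.
\newblock 2-Kac-Moody algebras.
\newblock arXiv:0812.5023.

\bibitem[W]{williamson}
Geordie Williamson.
\newblock On an analogue of the James conjecture.
\newblock {\em Represent. Theory}, 18:15--27, 2014.

\end{thebibliography}

\end{document}
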